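\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SF}{S\!F}
\newcommand{\SC}{S\!C}

\begin{document}
\title[Complete solution of deformed holonomic systems]{Super hypergeometric functions, shift operators and the complete solution of deformed holonomic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Desrosiers and Liu characterized the super hypergeometric function ${}_2\SF_1(t;s)$ by a system of $n+m$ differential equations, together with symmetry and cancellation conditions. We extend the system to every ${}_p\SF_q$, remove both conditions, and find the exact set of complex parameters for which the characterization holds. We then study all the solutions. Their space always has dimension $\max(p,q+1)^{n+m}$. An explicit shift operator maps it to the tensor product of the solution spaces of two undeformed systems, one in $t$ and one in $s$, and we determine exactly when this map is bijective. In that case ${}_p\SF_q$ is a finite bilinear expression in the derivatives of two ordinary Jack hypergeometric functions.
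\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The deformed Kaneko system}

Fix $\alpha\in\C\setminus\{0\}$ and integers $n,m\ge0$ with $N=n+m\geq 1$. Write $w=(t_1,\dots,t_n,s_1,\dots,s_m)$, and call an index $i$ even if $i\le n$ and odd otherwise. We put $\partial_i=\partial/\partial w_i$ and
\[
\theta=\frac1\alpha,\quad
\rho_i=\begin{cases}1,& i\le n,\\-\theta,& i>n,\end{cases}\quad
\kappa_i=\frac{\theta}{\rho_i},\quad D_i=\rho_iw_i\partial_i,\quad u_{ij}=\frac{w_j}{w_i-w_j}.
\]
In their work on ratios of characteristic polynomials in $\beta$-ensembles, Desrosiers and Liu \cite{DL} found the system
\begin{multline}\label{eq:DL}
\rho_i^2w_i(1-w_i)\partial_i^2F+\rho_i\big(c-(a+b+\rho_i)w_i\big)\partial_iF-abF\\
+\sum_{j\ne i}\kappa_ju_{ij}\big(\rho_i(1-w_i)\partial_iF-\rho_j(1-w_j)\partial_jF\big)=0,\qquad 1\le i\le N.
\end{multline}
For $m=0$ it is the system of Muirhead \cite{Mu}, Yan \cite{Yan} and Kaneko \cite{Ka}. The main result of \cite{DL}, Theorem 1.2, says that ${}_2\SF_1^{(\alpha)}(a,b;c;t;s)$ is the only solution which is analytic and equal to $1$ at the origin, is symmetric in $t$ and in $s$, and obeys the cancellation condition
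\begin{equation}\label{eq:cancel}
\Big(\frac{\partial F}{\partial t_i}+\theta\frac{\partial F}{\partial s_j}\Big)_{t_i=s_j}=0.
\end{equation}
The proof expands $F$ in super Jack polynomials. It needs $\alpha\notin\mathbb Q_{\le0}$ and a non-resonance condition on $c$, and it gives no information on the remaining solutions of \eqref{eq:DL}.

\subsection{Relations with other work}

More is known when $m=0$. Ibukiyama, Kuzumaki and Ochiai \cite{IKO} studied the holonomic rank of the second order system. G\"orlach, Lehn and Sattelberger \cite{GLS} found the singular locus of Muirhead's system for ${}_1F_1$ (the case $\alpha=2$), and treated its formal solutions by means of initial forms, with no symmetry assumption. Chen and Sahi \cite{CS} characterized every ${}_pF_q$ by symmetric differential equations. Very recently, F.~Liu \cite[Theorems 5.8 and 5.9]{Liu} used Dunkl operators to obtain a system of Kaneko's type for every ${}_pF_q$, and proved uniqueness among symmetric formal series.

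We also draw on the theory of shift operators, due to Opdam \cite{Op1} and Heckman \cite{He}. For rational deformed Calogero--Moser operators, Berest and Chalykh \cite{BC} proved the existence of intertwiners with undeformed ones. Our operator is trigonometric and is built in Heckman's way. Its main feature is that it intertwines entire hypergeometric systems of arbitrary order.

\subsection{Goals and main results}

Our goal is to solve the deformed system for all $p,q$, with no side conditions. The content of a box is $\chi(i,j)=j-1-\theta(i-1)$, and $[a]_\lambda=\prod_{(i,j)\in\lambda}(a+\chi(i,j))$. Normalize the Jack symmetric functions by
\[
C_\lambda=C^{(\alpha)}_\lambda=P^{(\alpha)}_\lambda\Big/\prod_{(i,j)\in\lambda}\big(1+\lambda_i-j+\theta(\lambda_j'-i)\big),
\]
and let $\SC_\lambda$ be the image of $C_\lambda$ under the substitution $p_k\mapsto\sum_iw_i^k/\rho_i$ of power sums. The \emph{fat hook} is the set of boxes $(i,j)$ with $i\le n$ or $j\le m$, and $H_{n,m}$ is the set of partitions contained in it. The series of \cite{DL} is
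\begin{equation}\label{eq:series}
{}_p\SF_q^{(\alpha)}(\mathbf a;\mathbf b;t;s)=\sum_{\lambda\in H_{n,m}}\frac{[a_1]_\lambda\cdots[a_p]_\lambda}{[b_1]_\lambda\cdots[b_q]_\lambda}\,\SC_\lambda .
\end{equation}
It is written ${}_pF_q^{(\alpha)}$ when $m=0$. We regard each of its homogeneous components as a rational function of the parameters.

For a vector $v$ of $N$ functions, let
\[
(Lv)_i=D_iv_i+\sum_{j\ne i}\kappa_ju_{ij}(v_i-v_j).
\]
This is a form of the quantum Moser matrix of Sergeev and Veselov \cite{SV2}. Put $A(z)=\prod_{k=1}^p(z+a_k)$ and $B(z)=\prod_{l=1}^q(z+b_l)$. The \emph{deformed system} is
\begin{equation}\label{eq:S}
B(L)\nabla F=A(L)F\one,\qquad \nabla F=(\rho_i\partial_iF)_i,\quad \one=(1,\dots,1).
\end{equation}
For $(p,q)=(2,1)$ it is exactly \eqref{eq:DL}.

\begin{theorem}\label{thm:unique}
Let $\alpha\ne0$, $\mathbf a\in\C^p$ and $\mathbf b\in\C^q$ be arbitrary. The system \eqref{eq:S} has exactly one solution $F\in\C[[w]]$ with $F(0)=1$ if and only if
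\begin{equation}\label{eq:NR}
B(\chi(i,j))\ne0\quad\text{for every box $(i,j)$ of the fat hook.}
\end{equation}
In that case the homogeneous components of \eqref{eq:series} are regular at the given parameters, and $F={}_p\SF_q^{(\alpha)}$. This function is entire if $p\le q$, and is holomorphic on $(\C\setminus[1,\infty))^N$ if $p=q+1$.
\end{theorem}

To describe the other solutions, we introduce the \emph{separated system}
\begin{equation}\label{eq:Sep}
\begin{gathered}
B(\tilde L)\nabla \tilde F=A(\tilde L)\tilde F\one,\\
(\tilde Lv)_i=\big(D_i+(N-1)\rho_i\big)v_i+\sum_{j\ne i}(\kappa_j+\rho_i)u_{ij}(v_i-v_j).
\end{gathered}
\end{equation}
The coupling $\kappa_j+\rho_i$ vanishes when $i$ and $j$ have different parities. Hence \eqref{eq:Sep} consists of an undeformed system in $t$ and an undeformed system in $s$. Their Jack parameters are
\[
\alpha_1=\frac{\alpha}{1+\alpha}\qquad\text{and}\qquad\alpha_2=\frac1{1+\alpha}.
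\]
Let $\mathcal X$ be the complement in $\C^N$ of the hyperplanes $w_i=0$, $w_i=w_j$ and, if $p=q+1$, $w_i=1$. At a point of $\mathcal X$, let $\Sol$ be the space of germs of solutions of \eqref{eq:S}. Define $\Sol_t$ and $\Sol_s$ similarly for the two halves of \eqref{eq:Sep}. Finally, set
\[
r=\max(p,q+1),\qquad \delta=(N-1,N-2,\dots,1),\qquad b_0=1+\theta(n-1)-m.
\]
In \eqref{eq:G} we construct a differential operator
\[
G=\prod_{i<j}(w_i-w_j)^{-1}\Big(\prod_{i<j}(D_i-D_j)+\text{terms of lower order}\Big)
\]
which depends only on $n$, $m$ and $\alpha$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\alpha\ne0$, $\mathbf a\in\C^p$ and $\mathbf b\in\C^q$ be arbitrary.
\begin{enumerate}
\item We have $\dim\Sol=r^{n+m}$, and all solutions continue along every path in $\mathcal X$.
\item Every solution extends holomorphically across the generic points of the hyperplanes $t_i=s_j$, and satisfies \eqref{eq:cancel} there.
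\item The operator $G$ maps $\Sol$ to $\Sol_t\otimes\Sol_s$. This map is bijective if and only if
\begin{equation}\label{eq:iso}
[a_k-b_l+b_0]_\delta\ne0\qquad\text{for all } 1\le k\le p,\ 0\le l\le q.
\end{equation}
Its inverse is then a differential operator with rational coefficients.
\end{enumerate}
\end{theorem}

Under the finitely many conditions \eqref{eq:iso}, the monodromy of the deformed system is therefore the exterior tensor product of two undeformed monodromies. For the series itself we obtain a closed formula.

\begin{theorem}\label{thm:factor}
Assume \eqref{eq:NR}, and let
\begin{align*}
f(t)&={}_pF_q^{(\alpha_1)}(\mathbf a+N-1;\,\mathbf b+N-1;\,t),\\
g(s)&={}_pF_q^{(\alpha_2)}\big(N-1-\alpha\mathbf a;\,N-1-\alpha\mathbf b;\,(-\alpha)^{1+q-p}s\big),
\end{align*}
understood as limits if $\alpha=-1$. Then
\begin{equation}\label{eq:factor}
G\;{}_p\SF_q^{(\alpha)}(\mathbf a;\mathbf b;t;s)=\frac{[a_1]_\delta\cdots[a_p]_\delta}{[b_1]_\delta\cdots[b_q]_\delta}\,f(t)\,g(s).
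\end{equation}
If \eqref{eq:iso} also holds, there are rational functions $R_\gamma$, regular on $\mathcal X$, such that
\begin{equation}\label{eq:bilinear}
{}_p\SF_q^{(\alpha)}(\mathbf a;\mathbf b;t;s)=\sum_{\gamma\in\{0,\dots,r-1\}^N}R_\gamma(t,s)\,D_1^{\gamma_1}\cdots D_N^{\gamma_N}\big(f(t)g(s)\big).
\end{equation}
\end{theorem}

By \cite[Corollary 1.3]{DL}, the case $(p,q)=(2,1)$ concerns averages of ratios of characteristic polynomials in the Jacobi $\beta$-ensemble, with $\alpha=\beta/2$.

Sections \ref{sec:sys} and \ref{sec:dunkl} contain the tools. Theorem \ref{thm:unique} is proved in Section \ref{sec:unique} and Appendix \ref{app}. The other two theorems are proved in Sections \ref{sec:shift} and \ref{sec:all}.

\section{Deformed holonomic systems}\label{sec:sys}

From now on $A=\sum A_kz^k$ and $B=\sum B_kz^k$ may be any nonzero polynomials, of degrees $p$ and $q$. A common rescaling of the $w_i$ reduces this case to the monic one. The coefficient of $\SC_\lambda$ in \eqref{eq:series} becomes $\prod_{\square\in\lambda}A(\chi(\square))/B(\chi(\square))$. We shall use the identities
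\begin{equation}\label{eq:ids}
\rho_i-\kappa_i=1-\theta,\qquad \rho_i+\sum_{j\ne i}\kappa_j=b_0,\qquad u_{ij}+u_{ji}=-1.
\end{equation}

\subsection{Pfaffian form}

Define
\[
(L^+v)_i=D_iv_i+\sum_{j\ne i}\kappa_j(1+u_{ij})(v_i-v_j),\qquad \Pi(z)=zB(z-b_0).
\]
Regard $w$ as a diagonal matrix. Then $w\nabla F=L^+F\one$, and $wLw^{-1}=L^+-b_0$ by \eqref{eq:ids}. Thus \eqref{eq:S} is equivalent to
\begin{equation}\label{eq:euler}
\Pi(L^+)F\one=w\,A(L)F\one .
\end{equation}
The separated system takes the same form, with the same $\Pi$. Its operator $\tilde L^+$ is obtained from $L^+$ by replacing $\kappa_j$ with $\kappa_j+\rho_i$. In terms of $\Pi$, condition \eqref{eq:iso} reads
\begin{equation}\label{eq:iso2}
A(z_0+\chi(i,j))\ne0\quad\text{whenever $\Pi(z_0)=0$, $i,j\geq1$ and $i+j\le N$.}
\end{equation}

Let $\ell(z)=B_{r-1}-A_rz$. After division by $\ell(w_i)$, the $i$th equation of \eqref{eq:euler} becomes $\mathcal E_iF=0$, where
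\[
\mathcal E_i=D_i^r+\text{terms of order less than $r$}.
\]
Let $\Gamma=\{0,\dots,r-1\}^N$. By induction on the order, every operator in the $D_i$ is congruent, modulo the left ideal generated by the $\mathcal E_i$, to a combination of the $D^\gamma$ with $\gamma\in\Gamma$. So for each solution $F$, the vector $Y=(D^\gamma F)_{\gamma\in\Gamma}$ satisfies a Pfaffian system
\begin{equation}\label{eq:pfaff}
D_iY=\Xi_iY,\qquad 1\le i\le N.
\end{equation}
The entries of $\Xi_i$ are polynomials in the $u_{jk}$, $w_j$ and $1/\ell(w_j)$. If $p=q+1$, they are polynomials in the $u_{jk}$ and $1/\ell(w_j)$ alone. Indeed, these rings contain the coefficients of the $\mathcal E_i$ and are stable under the $D_i$. In particular $\dim\Sol\le r^N$.

The same argument applies to the separated system, to each of its halves, and to the system $B(L)\nabla F=0$ (with $r=q+1$).

\subsection{Indicial equations}

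Let $\mathcal A$ be the algebra generated by the $u_{ij}$ and the $D_i$. Each $u_{ij}$ is a power series in $y=(w_2/w_1,\dots,w_N/w_{N-1})$, with constant term $0$ if $j>i$ and $-1$ if $j<i$. For $X\in\mathcal A$ and $e\in\C^N$, we define the \emph{symbol} $X[e]$ by
\[
Xw^e=w^e\big(X[e]+O(y)\big).
\]
It is computed by replacing each $u_{ij}$ with its constant term and each $D_i$ with $\rho_ie_i$. For example,
\begin{equation}\label{eq:Lsymbol}
(L^+[e]v)_i=\rho_ie_iv_i+\sum_{j>i}\kappa_j(v_i-v_j).
\end{equation}
The next lemma is an initial form argument of the kind used in \cite{GLS}.

\begin{lemma}\label{lem:inj}
If \eqref{eq:NR} holds, then $B(L)\nabla$ and $B(\tilde L)\nabla$ are injective on homogeneous polynomials of any positive degree.
\end{lemma}

\begin{proof}
Suppose that $B(L)\nabla F=0$, where $F\ne0$ is such a polynomial. Let $w^e$ be its lexicographically largest monomial, and let $i$ be the last index with $e_i>0$. Multiplication by a component of $y$ lowers the lexicographic order, so $\Pi(L^+[e])\one=0$. The matrix \eqref{eq:Lsymbol} is upper triangular, and the entries of $L^+[e]\one=(\rho_je_j)_j$ vanish beyond the $i$th. The $i$th component therefore gives
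\[
B\Big(\rho_i(e_i-1)-\sum_{j<i}\kappa_j\Big)=0.
\]
The argument of $B$ is $\chi(i,e_i)$ if $i\le n$, and $\chi(n+e_i,i-n)$ if $i>n$. This contradicts \eqref{eq:NR}. For $\tilde L$ we get the same equation with $e_i+N-i$ in place of $e_i$.
\end{proof}

For later use, set
\begin{equation}\label{eq:zeta}
\zeta_i(e)=\rho_i(e_i+N-i)-\sum_{j<i}\kappa_j .
\end{equation}
Consider one of the two blocks of variables. Let $(\rho,\kappa)=(1,1+\theta)$ for the even block and $(\rho,\kappa)=(-\theta,-1-\theta)$ for the odd one. If we number the variables of the block from $1$, then
\begin{equation}\label{eq:zetablock}
\zeta_i(e)=\rho(e_i+N-1)-(i-1)\kappa .
\end{equation}

\begin{lemma}\label{lem:exp}
If $\Pi(\tilde L^+[e])\one=0$, then each $\zeta_i(e)$ has the form $z_0+\chi(k,l)$, where $\Pi(z_0)=0$, $k,l\geq1$ and $k+l=N+1$.
\end{lemma}

\begin{proof}
Work in one block, of size $h$. There
\[
(\tilde L^+[e]v)_i=\rho e_iv_i+\kappa\sum_{j>i}(v_i-v_j).
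\]
The last equation says that $\Pi(z)=(z-\rho e_h)\Pi^*(z)$ for a polynomial $\Pi^*$. The vector $(\tilde L^+[e]-\rho e_h)\one$ has last entry zero. On such vectors, $\tilde L^+[e]$ acts as $\kappa$ plus the analogous matrix of size $h-1$. Hence $e_1,\dots,e_{h-1}$ satisfy the equations of size $h-1$ for the polynomial $(z-\rho e_h)\Pi^*(z+\kappa)$.

By induction, $\rho e_i=z_0-j\kappa$ with $\Pi(z_0)=0$ and $0\le j\le h-i$. So $\zeta_i(e)=z_0+(N-1)\rho-j'\kappa$ with $0\le j'<h$. Finally, $(N-1)\rho-j'\kappa$ equals $\chi(j'+1,N-j')$ in the even block and $\chi(N-j',j'+1)$ in the odd one.
\end{proof}

\section{Supersymmetric functions and Dunkl operators}\label{sec:dunkl}

\subsection{Jack polynomials}\label{sec:jack}

On $\C[x_1,\dots,x_M]$, let $K_{kl}$ exchange $x_k$ and $x_l$, and put
\begin{gather*}
T_k=\partial_{x_k}+\theta\sum_{l\ne k}\frac{1-K_{kl}}{x_k-x_l},\\
U_k=T_kx_k-1-\theta(M-1)=x_k\partial_{x_k}+\theta\sum_{l\ne k}\frac{x_l}{x_k-x_l}(1-K_{kl}),\\
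\xi_k=U_k-\theta\sum_{l<k}K_{kl},\qquad Z_h(z)=\prod_{k\le h}(\xi_k-z).
\end{gather*}
We recall some standard facts \cite{Du,Op2,KS,St}. The $T_k$ commute, and so do the $\xi_k$. The transposition $K=K_{k,k+1}$ satisfies $K\xi_kK=\xi_{k+1}+\theta K$ and commutes with the $\xi_l$, $l\neq k,k+1$. It follows that $Z_h(z)$ commutes with $S_h$ and with $U_1,\dots,U_h$.

Now let $\theta$ be positive and irrational. The $\xi_k$ are then simultaneously diagonalizable, and $\C[x]=\bigoplus_\lambda E_\lambda$, where $Z_M(z)$ acts on $E_\lambda$ as the scalar
\[
Z^\lambda(z)=\prod_{i\le M}\big(\chi(i,\lambda_i+1)-z\big).
\]
The Jack polynomial $C_\lambda$ lies in $E_\lambda$, and $\sum_\lambda C_\lambda=e^{p_1}$. On symmetric polynomials, $Z_M(z)$ acts as a differential operator, the Sekiguchi operator. It is a polynomial in the $x_k\partial_{x_k}$ and the $x_l/(x_k-x_l)$. Finally, $\SC_\lambda\ne0$ if and only if $\lambda\in H_{n,m}$ \cite[Theorem 2]{SV1}.

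\subsection{Passage to the graded variables}

The following construction is modelled on the Dunkl operators at infinity of \cite{NS,SV2} and on the restrictions of Dunkl operators in \cite{Fe,FVV}. Here $\theta\neq 0$ is arbitrary.

Let $\Lambda_h=\C[p_1,p_2,\dots][x_1,\dots,x_h]$. The substitution $p_j\mapsto\sum_{l\le M}x_l^j$ is injective in any fixed degree when $M$ is large. For $k\le h$, the operator $U_k$ lifts to $\Lambda_h$ by the formula
\begin{multline}\label{eq:lift}
U_kf=x_k\partial_{x_k}f+\sum_{j\geq1}jx_k^j\partial_{p_j}f+\theta\sum_{l\le h,\,l\ne k}\frac{x_l}{x_k-x_l}(1-K_{kl})f\\
+\theta\Big\langle\frac{x_0\,(f-f|_{x_k=x_0})}{x_k-x_0}\Big\rangle .
\end{multline}
Here $x_0$ is an auxiliary variable, and the bracket replaces $x_0^j$ by $p_j-\sum_{l=1}^hx_l^j$ for $j\geq1$. The formula does not involve $M$, so all relations among $U_1,\dots,U_h$ and $S_h$ recalled above hold on $\Lambda_h$.

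Call a map $\sigma:\{1,\dots,h\}\to\{1,\dots,N\}$ \emph{admissible} if it takes each even value at most once. An \emph{$h$-array} is a family of functions $f_\sigma(w)$ indexed by the admissible maps. The group $S_h$ acts on $h$-arrays by permuting the arguments of $\sigma$. A function is a $0$-array, and an $h$-array is viewed as an $(h+1)$-array that does not depend on $\sigma(h+1)$. Each $f\in\Lambda_h$ defines an array by
\[
f_\sigma=f\big|_{x_k=w_{\sigma(k)},\ p_j=\sum_iw_i^j/\rho_i}.
\]

\begin{lemma}\label{lem:array}
Let $i=\sigma(k)$ and $d_j=|\sigma^{-1}(j)|$. Let $\sigma^{k\to j}$ be obtained from $\sigma$ by changing its value at $k$ to $j$. Then
\begin{equation}\label{eq:U}
(U_kf)_\sigma=D_if_\sigma+\sum_{j\ne i}u_{ij}\Big(\kappa_jf_\sigma-\theta\sum_{l\in\sigma^{-1}(j)}f_{\sigma K_{kl}}-(\kappa_j-\theta d_j)f_{\sigma^{k\to j}}\Big).
\end{equation}
If \eqref{eq:U} is used to define $U_k$ on arbitrary arrays, then every relation among the $U_k$ and $S_h$ that holds on $\Lambda_h$ remains true.
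\end{lemma}

\begin{proof}
If $\sigma^{k\to j}$ is not admissible, then $j$ is even and $d_j=1$, so its coefficient in \eqref{eq:U} is zero. Under the specialization $\sigma$, the bracket in \eqref{eq:lift} becomes the sum of the values at $x_0=w_j$ with weights $1/\rho_j-d_j$. Together with the transpositions $K_{kl}$ for which $\sigma(l)\neq i$, the values with $j\ne i$ give the sum in \eqref{eq:U}.

In the remaining terms, the difference quotients become derivatives. By \eqref{eq:ids}, the total coefficient of $w_i\partial_{x_k}f$ is
\[
1+\theta(d_i-1)+\kappa_i-\theta d_i=\rho_i .
\]
If $l\ne k$ and $\sigma(l)=i$, then $i$ is odd, and the coefficient of $w_i\partial_{x_l}f$ is $-\theta=\rho_i$. With the terms $jw_i^j\partial_{p_j}f$, these add up to $D_if_\sigma$ by the chain rule.

For the last assertion, it suffices to see that the arrays coming from $\Lambda_h$ have arbitrary finite jets at a point $w$ with distinct coordinates. At such a point, the images of $p_1,\dots,p_N$ are local coordinates. Moreover, the points $(w_{\sigma(1)},\dots,w_{\sigma(h)})$ are distinct for different $\sigma$, so polynomials in $x$ separate them to any order.
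\end{proof}

For $h=1$, formula \eqref{eq:U} says that $U_1=L$.

\section{Existence and uniqueness theorem}\label{sec:unique}

\subsection{Series solutions}

For $m=0$, the next proposition gives equations of the kind obtained in \cite{Liu}. The eigenvectors appearing in its proof are those of the Nazarov--Sklyanin Lax operator, studied in \cite{MM}.

\begin{proposition}\label{prop:series}
Let $\theta$ be positive and irrational. Suppose that the numbers $c_\lambda$ satisfy
\[
B(\chi(\square))\,c_\eta=A(\chi(\square))\,c_\lambda
\]
whenever $\eta$ is obtained from $\lambda$ by adding a box $\square$. Then $\sum_\lambda c_\lambda \SC_\lambda$ solves \eqref{eq:S}.
\end{proposition}

\begin{proof}
We work first in $M$ variables. Conjugating the $\xi_k$ by a cyclic permutation gives the operators
\[
\xi_l^\circ=U_l-\theta\sum_{1<k<l}K_{kl}\quad(l\ge2),\qquad \xi_1^\circ=U_1-\theta\sum_{l>1}K_{1l}=x_1T_1-\theta(M-1).
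\]
Hence $Z_M(z)=\prod_l(\xi^\circ_l-z)$. For $l\geq2$, the relation $[T_1,x_l]=-\theta K_{1l}$ gives $T_1\xi_l^\circ=\xi_lT_1$. Also $T_1\xi_1^\circ=(U_1+1)T_1$. Since $\xi_1=U_1$, we obtain
\[
(U_1-z)\,T_1Z_M(z)=(U_1+1-z)\,Z_M(z)T_1 .
\]

Let $\psi_{\lambda\eta}$ be the component in $E_\lambda$ of $T_1C_\eta=\partial_{x_1}C_\eta$. Then
\[
Z^\eta(z)(U_1-z)\psi_{\lambda\eta}=Z^\lambda(z)(U_1+1-z)\psi_{\lambda\eta}.
\]
If $\psi_{\lambda\eta}\ne0$, it is therefore an eigenvector of $U_1$, and its eigenvalue $\varepsilon$ satisfies $(\varepsilon-z)Z^\eta=(\varepsilon+1-z)Z^\lambda$. As $\theta$ is irrational, $\eta/\lambda$ is a single box and $\varepsilon=\chi(\eta/\lambda)$. The identity $\partial_{x_1}e^{p_1}=e^{p_1}$ gives $C_\lambda=\sum_\eta\psi_{\lambda\eta}$. Consequently
\[
\big(B(U_1)\partial_{x_1}-A(U_1)\big)\sum_\lambda c_\lambda C_\lambda=\sum_{\lambda,\eta}\big(B(\chi(\eta/\lambda))c_\eta-A(\chi(\eta/\lambda))c_\lambda\big)\psi_{\lambda\eta}=0 .
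\]
This holds for every $M$. It thus holds degree by degree in $\Lambda_1$, with $\sum_jjx_1^{j-1}\partial_{p_j}$ in place of $\partial_{x_1}$. On passing to arrays, this derivation becomes $\nabla$ and $U_1$ becomes $L$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}

In terms of homogeneous components, \eqref{eq:S} reads
\begin{equation}\label{eq:rec}
B(L)\nabla F_d=A(L)F_{d-1}\one,\qquad d\ge1 .
\end{equation}
After clearing the denominators $w_i-w_j$, this is a finite linear system for the coefficients of $F_d$, with a matrix that is polynomial in the parameters.

Assume \eqref{eq:NR}. By Lemma \ref{lem:inj} the matrix is injective, which proves uniqueness. By Proposition \ref{prop:series}, the components of \eqref{eq:series} satisfy \eqref{eq:rec} for a Zariski dense set of parameters, and hence identically. An injective matrix has a left inverse that is regular at the given parameters. By induction on $d$, the components are regular there and satisfy \eqref{eq:rec}. The analytic statements are proved in Appendix \ref{app}.

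Conversely, suppose that $B(\chi(i,j))=0$ for a box $(i,j)$ of the fat hook. Let $\mathcal K_d$ be the space of tuples $(F_1,\dots,F_d)$ that satisfy the first $d$ equations \eqref{eq:rec} with $F_0=0$. We claim that $\mathcal K_d\ne0$ for $d\ge ij$.

This is a Zariski closed condition on the irreducible hypersurface $B(\chi(i,j))=0$ of the parameter space. We may therefore check it when $\theta$ is positive and irrational and $B$ vanishes at no other content. Let $R$ be the rectangle with corner $(i,j)$. Put $c_\lambda=\prod_{\square\in\lambda/R}A(\chi(\square))/B(\chi(\square))$ if $\lambda\supseteq R$, and $c_\lambda=0$ otherwise. Proposition \ref{prop:series} gives a solution whose lowest term is $\SC_R\neq0$. This proves the claim.

Return to the given parameters. The solutions of $B(L)\nabla F=0$ form a finite-dimensional space, so no nonzero one is homogeneous of large degree. Hence the truncation $\mathcal K_{d+1}\to\mathcal K_d$ is injective for large $d$, and so it is eventually bijective. This yields a nonzero formal solution with constant term $0$. There are thus either no solutions with $F(0)=1$ or infinitely many. \qed

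\medskip

The same reasoning applies to \eqref{eq:Sep}. On each block, $\tilde L=\rho(L^0+N-1)$, where $L^0$ is the undeformed operator $L$ with Jack parameter $\alpha_1$ or $\alpha_2$. By Proposition \ref{prop:series} and Lemma \ref{lem:inj}, under \eqref{eq:NR} the product $\tilde F=fg$ of Theorem \ref{thm:factor} is regular in the parameters. It is the unique formal solution of \eqref{eq:Sep} with constant term $1$.

\section{A shift operator for super Jack polynomials}\label{sec:shift}

\subsection{Definition}

Let $V(w)=\prod_{i<j}(w_i-w_j)$ and
\[
\Alt_h=\sum_{\pi\in S_h}\sgn(\pi)\pi,\qquad \Omega_h=\Alt_h\,\xi_1^{h-1}\xi_2^{h-2}\cdots\xi_{h-1}.
\]
Viewing a function $F$ as a symmetric $N$-array, we define
\begin{equation}\label{eq:G}
GF=V(w)^{-1}(\Omega_NF)_{\id}.
\end{equation}
By \eqref{eq:U}, the operator $VG$ lies in $\mathcal A$ and is polynomial in $\theta$. For $n=m=1$ we have $G=(t-s)^{-1}(t\partial_t+\theta s\partial_s)$.

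\begin{lemma}\label{lem:alt}
If $f$ is a symmetric $h$-array and $\phi$ is a polynomial of degree less than $\binom h2$, then $\Alt_h\phi(\xi_1,\dots,\xi_h)f=0$. In particular, $\Omega_hf$ does not change when a common constant is added to the $\xi_k$.
\end{lemma}

\begin{proof}
Filter $\C[\xi]f$ by degree. By the relations of Section \ref{sec:jack}, this filtration is $S_h$-stable. Its $d$th graded piece is a quotient of the $S_h$-module of homogeneous polynomials of degree $d$. For $d<\binom h2$, that module does not contain the sign representation.
\end{proof}

\subsection{Separation of the even and odd variables}

An antisymmetric $N$-array vanishes at every non-injective $\sigma$, so it is determined by its component $f_{\id}$. An operator $X$ on $N$-arrays that commutes with $S_N$ thus induces a scalar operator $X^\flat$, defined by
\[
X^\flat(f_{\id}/V)=(Xf)_{\id}/V\qquad\text{for antisymmetric $f$.}
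\]

\begin{lemma}\label{lem:sek}
The operator $Z_N(z)^\flat$ lies in $\mathcal A$ and has symbol $\prod_i(\zeta_i(e)-z)$. If $\theta$ is positive and irrational, then $C^{(\alpha_1)}_\mu(t)C^{(\alpha_2)}_\nu(s)$ is an eigenfunction of it, and the eigenvalue is the symbol at $e=(\mu,\nu)$.
\end{lemma}

\begin{proof}
We have $V^{-1}D_iV=D_i+\rho_i\sum_{j\ne i}(1+u_{ij})$. So conjugation by $V$ preserves $\mathcal A$, and replaces $e_i$ by $e_i+N-i$ in symbols. At the level of symbols, only the terms $j<i$ survive in \eqref{eq:U}. Hence the arrays that vanish whenever $\sum_k\sigma(k)<\binom{N+1}2$ are stable under $S_N$ and under the symbols of the $U_k$. They include the antisymmetric arrays, and on them \eqref{eq:U} gives $(\xi_if)_{\id}=\zeta_i(e)f_{\id}$. This proves the first assertion.

The operator $Q=\sum_{k\le N}U_k^2$ commutes with $S_N$ and with $Z_N(z)$. We compute $Q^\flat$. Let $f$ be antisymmetric, with $f_{\id}=v$. If $\sigma$ is bijective and $\sigma(k)=i$, then
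\[
(U_kf)_\sigma=\sgn(\sigma)\Big(D_i+\sum_{j\ne i}(\kappa_j+\theta)u_{ij}\Big)v .
\]
For the other $\sigma$, the component $(U_kf)_\sigma$ contains no derivative of $v$. So, up to terms of order zero,
\[
(U_i^2f)_{\id}=D_i^2v+\sum_{j\ne i}u_{ij}\big((2\kappa_j+\theta)D_i+\theta D_j\big)v .
\]
Summing over $i$, using $u_{ij}+u_{ji}=-1$ and conjugating by $V$, we get
\begin{equation}\label{eq:Q}
Q^\flat=\sum_iD_i^2+\sum_{i\ne j}\big(2(\kappa_j+\rho_i)u_{ij}+2\rho_i-\theta\big)D_i+Q^\flat(1).
\end{equation}
The last term is a constant. Indeed, $Q\,V(x)$ is an antisymmetric element of $\Lambda_N$ of degree $\binom N2$, and hence a multiple of $V(x)$.

In \eqref{eq:Q} the variables $t$ and $s$ do not interact. Up to constants and multiples of the two Euler operators, $Q^\flat$ is the Laplace--Beltrami operator in $t$ with parameter $\alpha_1$, plus $\theta^2$ times the one in $s$ with parameter $\alpha_2$. By \eqref{eq:zetablock}, a product $S\in\mathcal A$ of the two corresponding Sekiguchi operators, suitably shifted and rescaled, has the eigenfunctions and eigenvalues stated in the lemma. It commutes with $Q^\flat$. Since $P_\mu=t^\mu(1+O(y))$, its symbol is $\prod_i(\zeta_i(e)-z)$.

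Thus $X=Z_N(z)^\flat-S$ commutes with $Q^\flat$ and has symbol zero. Suppose that $X\ne0$. Let $X_\beta(e)w^{e-\beta}$ be a term of $Xw^e$ of least order in $y$ among those with $X_\beta\not\equiv0$. Then $\beta\ne0$ and
\[
\big(Q^\flat[e-\beta]-Q^\flat[e]\big)X_\beta(e)=0\qquad\text{for all $e$.}
\]
This is impossible, because $Q^\flat[e]$ has the nondegenerate quadratic part $\sum\rho_i^2e_i^2$.
\end{proof}

\subsection{Action on super Jack polynomials}

Let $\mu$ and $\nu$ be partitions with at most $n$ and $m$ parts, respectively. Let $\delta(\mu,\nu)\in H_{n,m}$ be obtained from $\delta$ by adding $\mu_i$ boxes to row $i$ for $i\le n$, and $\nu_j$ boxes to column $j$ for $j\le m$.

\begin{proposition}\label{prop:shift}
Let $\theta$ be positive and irrational. Then
\[
G\,\SC_\lambda=\begin{cases}C^{(\alpha_1)}_\mu(t)\,C^{(\alpha_2)}_\nu(-\alpha s),&\text{if }\lambda=\delta(\mu,\nu),\\0,&\text{if $\lambda$ is not of this form.}\end{cases}
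\]
\end{proposition}

\begin{proof}
We may assume that $\lambda\in H_{n,m}$. The antisymmetric element $\Omega_NC_\lambda$ of $\Lambda_N$ is divisible by $V(x)$. So $G\,\SC_\lambda$ is a homogeneous polynomial of degree $|\lambda|-|\delta|$, symmetric in $t$ and in $s$. Suppose that $C^{(\alpha_1)}_\mu(t)C^{(\alpha_2)}_\nu(s)$ occurs in its expansion, and let $\eta=\delta(\mu,\nu)$. Then $|\eta|=|\lambda|$.

The module generated from $C_\lambda$ by $U_1,\dots,U_N$ and $S_N$ is finite-dimensional, and it embeds in $E_\lambda$ for large $M$. Every eigenvalue of $Z_N(z)$ on it is therefore a polynomial whose roots lie among the numbers $\chi(k,\lambda_k+1)$, $k\geq1$. By Lemma \ref{lem:sek}, this applies to $\prod_i(\zeta_i(\mu,\nu)-z)$. Now
\[
\zeta_i(\mu,\nu)=\chi(i,\eta_i+1)\quad(i\le n),\qquad \zeta_{n+j}(\mu,\nu)=\chi(\eta'_j+1,j)\quad(j\le m).
\]
Since $\chi$ is injective, none of the boxes $(i,\eta_i+1)$ and $(\eta_j'+1,j)$ belongs to $\lambda$. As $\lambda\in H_{n,m}$, this gives $\lambda\subseteq\eta$, and so $\lambda=\eta$. The formula thus holds up to constant factors.

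To find these factors, note that $e^{-p_1}\xi_ke^{p_1}=\xi_k+x_k$. Hence $e^{-p_1}\Omega_Ne^{p_1}$ is an antisymmetric element of $\Lambda_N$ whose top homogeneous part is $V(x)$. It must equal $V(x)$. So $G$ fixes the function
\[
\sum_\lambda \SC_\lambda=e^{\sum t_i-\alpha\sum s_j}=\sum_{\mu,\nu}C^{(\alpha_1)}_\mu(t)\,C^{(\alpha_2)}_\nu(-\alpha s),
\]
and all the factors equal $1$.
\end{proof}

We can now prove \eqref{eq:factor}. A box $(i,j)$ of $\mu$ and a box $(i,j)$ of $\nu$ give boxes of $\delta(\mu,\nu)$ with respective contents
\[
N-1+(j-1)-\frac{i-1}{\alpha_1}\qquad\text{and}\qquad-\theta\Big(N-1+(j-1)-\frac{i-1}{\alpha_2}\Big).
\]
Applying Proposition \ref{prop:shift} to \eqref{eq:series} term by term gives \eqref{eq:factor} for positive irrational $\theta$. In each degree, both sides are rational in the parameters and regular under \eqref{eq:NR}. The general case follows.

\section{The space of all solutions}\label{sec:all}

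Fix $r\geq1$. Let $\mathcal P$ be the space of triples $(\theta,A,B)$ with $\theta\neq0$, $A\ne0$, $B\neq0$ and $\max(\deg A,\deg B+1)=r$. It is a Zariski open subset of an affine space. For each triple, $\mathcal X$ is the set where $V(w)\prod_iw_i\ell(w_i)\ne0$. We call a triple \emph{generic of type $(p,q)$} if $\deg A=p$, $\deg B=q$, $\theta>0$, and $\theta,A_0,\dots,A_p,B_0,\dots,B_q$ are algebraically independent over $\mathbb Q$.

\subsection{Holonomic rank}\label{sec:rank}

\begin{lemma}\label{lem:indep}
Take generic parameters of any type, and let $F$ and $\tilde F$ be the normalized series solutions of \eqref{eq:S} and \eqref{eq:Sep}. Then each of the families $(D^\gamma \tilde F)_{\gamma\in\Gamma}$ and $(D^\gamma F)_{\gamma\in\Gamma}$ is linearly independent over $\C(w)$.
\end{lemma}

\begin{proof}
We may treat the parameters as indeterminates. A relation among the $D^\gamma\tilde F$ can be taken with coefficients that are polynomials in $w$ and in the parameters, not all divisible by $\theta+1$. Put $\theta=-1$, where $\tilde F$ is regular by Section \ref{sec:unique}. Then all $\rho_i$ equal $1$ and all couplings in $\tilde L$ vanish. So $\tilde F=\prod_i\phi(w_i)$, where
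\[
\phi(x)=\sum_k\phi_kx^k,\qquad \frac{\phi_{k-1}}{\phi_k}=R(k):=\frac{k\,B(k+N-2)}{A(k+N-2)}.
\]
The series $x^j(x\partial_x)^i\phi$, with $j\ge0$ and $i<r$, must then be linearly dependent. So there is an equation $\sum_{j=0}^Jx^jS_j(x\partial_x)\phi=0$ with $\deg S_j<r$ and $S_0S_J\ne0$. It gives the identity of rational functions
\[
\sum_{j=0}^JS_j(k-j)\,R(k)R(k-1)\cdots R(k-j+1)=0 .
\]
Clearly $J\ge1$. The zeros and poles of $R$ are simple and pairwise incongruent modulo $\mathbb Z$. Hence $S_0$ vanishes at the $q+1$ zeros of $R$, and $S_J(k-J)$ vanishes at the $p$ poles of $R(k-J+1)$. This contradicts $\deg S_j<\max(p,q+1)$.

The $D^\gamma F$, $\gamma\in\Gamma$, span all derivatives of $F$ over $\C(w)$. By \eqref{eq:factor}, their span contains the $r^N$ independent elements $D^\gamma\tilde F$. So they are independent too.
\end{proof}

Regard the parameters as indeterminates, and let
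\[
\mathcal R=\mathbb Q\big[\theta^{\pm1},A_0,\dots,A_r,B_0,\dots,B_{r-1},w_i^{\pm1},V^{-1},\ell(w_i)^{-1}\big].
\]
Let $I$ be the left ideal of $\mathcal R\langle D_1,\dots,D_N\rangle$ generated by the $\mathcal E_i$. Every operator is congruent modulo $I$ to an $\mathcal R$-combination of the $D^\gamma$, $\gamma\in\Gamma$. By Lemma \ref{lem:indep} for the type $(r,r-1)$, this combination is zero exactly when the operator annihilates the generic $F$. So $I$ is the annihilator of the generic $F$, and the quotient by $I$ is a free $\mathcal R$-module with basis $(D^\gamma)_{\gamma\in\Gamma}$.

Freeness survives every specialization of the parameters. Thus, at every point of $\mathcal P$, the system \eqref{eq:pfaff} is integrable on $\mathcal X$ and equivalent to \eqref{eq:S}. This proves part (1) of Theorem \ref{thm:main}.

The same argument applies to \eqref{eq:Sep}. Its two halves involve disjoint variables and have finite-dimensional solution spaces. So its solution space is $\Sol_t\otimes\Sol_s$, with $\dim\Sol_t=r^n$ and $\dim\Sol_s=r^m$.

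Let $\tilde{\mathcal E}_i$ be the operators of the separated system. By \eqref{eq:factor}, each $\tilde{\mathcal E}_iG$ annihilates the generic $F$, and so belongs to $I$. Therefore $G$ maps $\Sol$ to $\Sol_t\otimes\Sol_s$ for all parameters. Write
\begin{equation}\label{eq:M}
D^\gamma G\equiv\sum_{\gamma'\in\Gamma}\mathsf M_{\gamma\gamma'}D^{\gamma'}\pmod I\quad(\gamma\in\Gamma),\qquad \Delta=\det\mathsf M\in\mathcal R .
\end{equation}
At any point of $\mathcal X$, the matrix $\mathsf M$ represents the map $G$ on initial values. As $\mathcal X$ is connected, there are two possibilities for fixed parameters. Either $\Delta\equiv0$ and $G$ is not bijective, or $\Delta$ has no zero on $\mathcal X$ and $G$ is bijective. In the second case every solution, analytic or formal, satisfies
\begin{equation}\label{eq:inverse}
F=\sum_{\gamma\in\Gamma}(\mathsf M^{-1})_{0\gamma}\,D^\gamma GF .
\end{equation}
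By Lemma \ref{lem:indep} and \eqref{eq:factor}, the second case occurs for generic parameters of every type.

\subsection{The cancellation condition}

We prove part (2) of Theorem \ref{thm:main}. Put $x=t_i-s_j$. We work near a point of the hyperplane $x=0$ that lies on no other removed hyperplane.

Let $v=O(x^e)$ be a vector of meromorphic functions, and let $\bar v$ be the pair formed by the coefficients of $x^e$ in its $t_i$- and $s_j$-components. Then $Lv=O(x^{e-1})$, and the corresponding pair for $Lv$ is $t_iJ(e)\bar v$, where
\[
J(e)=\begin{pmatrix}e-1&1\\ \theta&\theta(e-1)\end{pmatrix},\qquad\det J(e)=\theta e(e-2).
\]

Suppose first that $\Delta\not\equiv0$. Elements of $\Sol_t\otimes\Sol_s$ are holomorphic at our point, so every solution $F$ is meromorphic there by \eqref{eq:inverse}. Let $F_ex^e$ be its leading term, and suppose that $e<0$. The coefficient of $x^{e-r}$ in \eqref{eq:S} gives
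\[
t_i^{r-1}\ell(t_i)\,F_e\,J(e-r+1)\cdots J(e)\binom11=0,
\]
which is impossible. So $F$ is holomorphic.

A solution with given initial values depends holomorphically on the parameters. Trivial local monodromy and the vanishing of the negative Laurent coefficients are closed conditions. Hence $F$ is holomorphic for all parameters.

Now let $c$ denote the left side of \eqref{eq:cancel}. If $r=1$, the system is $\ell(w_k)\rho_k\partial_kF=A_0F$, and $c=0$ at once. Let $r\ge2$. The vectors $L\nabla F$ and $L^2F\one$ are $O(x^{-1})$, with pairs $t_ic\,(-1,\theta)$ and $t_i^2c\,(-1,\theta)$. The coefficient of $x^{1-r}$ in \eqref{eq:S} gives
\[
t_i^{r-1}\ell(t_i)\,c\,J(2-r)\cdots J(-1)\binom{-1}{\theta}=0,
\]
where the product is empty if $r=2$. So $c=0$. \qed

\subsection{Removing one variable}

The criterion \eqref{eq:iso} will be proved by induction on $N$. In the next lemma, primes denote objects attached to the variables $w'=(w_2,\dots,w_N)$.

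\begin{lemma}\label{lem:limit}
Let $N\geq2$, and let $F=w_1^{z/\rho_1}\big(F'(w')+O(1/w_1)\big)$, where the bracket is holomorphic in $(1/w_1,w')$ and $F'\ne0$.
\begin{enumerate}
\item If $F$ solves \eqref{eq:S}, then $A(x)=(x-z)A^*(x)$ for a polynomial $A^*$, and $F'$ solves the deformed system in $w'$ with
\[
A'(x)=(x-z)A^*(x-\kappa_1),\qquad B'(x)=B(x-\kappa_1).
\]
Moreover $\Pi'=\Pi$, and condition \eqref{eq:iso2} is inherited by the new system.
\item If $GF=0$, then $Z'_{N-1}(z)^\flat\,G'F'=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout the proof we keep only the coefficients of $w_1^{z/\rho_1}$. This replaces $D_1$ by $z$, $u_{1j}$ by $0$ and $u_{j1}$ by $-1$. Formula \eqref{eq:U} gives
\begin{equation}\label{eq:Ulimit}
(U_kf)_\sigma=\begin{cases}zf_\sigma,&\text{if }\sigma(k)=1,\\ (U'_kf)_\sigma-\kappa_1(f_\sigma-f_{\sigma^{k\to1}}),&\text{if $\sigma$ omits the value $1$.}\end{cases}
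\end{equation}
Call an array \emph{reduced} if it vanishes at every $\sigma$ that takes the value $1$. By \eqref{eq:U} and \eqref{eq:Ulimit}, reduced arrays are stable under permutations and under the $U_k$. On them $U_k=U_k'-\kappa_1$.

(1) The vector $\nabla F$ becomes the reduced $1$-array $(0,\nabla F')$. So the first equation of \eqref{eq:S} gives $A(z)=0$. The vector $(L-z)F\one$ becomes the reduced array $(0,(L'-z)F'\one)$. The other equations now give the stated system. Since $b_0'=b_0-\kappa_1$, we have $\Pi'=\Pi$. Condition \eqref{eq:iso2} is inherited because $\chi(i,j)-\kappa_1$ equals $\chi(i+1,j)$ or $\chi(i,j+1)$.

(2) For $h\geq1$, the $h$-array $Z_h(z)F$ is symmetric and lies in the image of $U_1-z$. So it is reduced. The array $Z_{h-1}(z)F$ does not depend on $\sigma(h)$. By \eqref{eq:Ulimit} and induction on $h$, it follows that $Z_h(z)F=Z_h'(z)F'$ at every $\sigma$ that omits $1$.

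Hence the $(N-1)$-array $f=\Omega_{N-1}Z_{N-1}(z)F$ is reduced. By Lemma \ref{lem:alt}, at the maps $\sigma$ that omit $1$ it equals
\[
\Omega'_{N-1}Z'_{N-1}(z)F'=Z'_{N-1}(z)\Omega'_{N-1}F'.
\]
Lemma \ref{lem:alt} also gives $\Omega_NF=\Alt_N\,\xi_1^{N-2}\cdots\xi_{N-2}\,Z_{N-1}(z)F$. Splitting $S_N$ into cosets of $S_{N-1}$, we find
\[
0=(\Omega_NF)_{\id}=\sum_{i=1}^N\pm f_{(1,\dots,\hat\imath,\dots,N)}=\pm f_{(2,\dots,N)} .
\]
This is the assertion.
\end{proof}

\subsection{The criterion for bijectivity}

It remains to show that $\Delta\not\equiv0$ if and only if \eqref{eq:iso2} holds.

\smallskip\noindent\emph{Necessity.}
Suppose that $\Pi(z_0)=A(z_0+\chi(i,j))=0$ with $i+j\le N$. Conjugation by $\prod_kw_k^{z_0/\rho_k}$ adds $z_0$ to $L$, to $L^+$ and to each $U_k$. It therefore translates $A$ and $\Pi$ by $z_0$ in \eqref{eq:euler}, and it fixes $G$ by Lemma \ref{lem:alt}. So we may assume that $z_0=0$.

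The hypersurface $A(\chi(i,j))=0$ of $\mathcal P$ is irreducible. On a dense subset of it, we have $\deg B=r-1$ and \eqref{eq:NR} holds. There the series \eqref{eq:series} is a nonzero convergent solution, and $G$ annihilates it by \eqref{eq:factor}. Hence $\Delta$ vanishes on the whole hypersurface.

\smallskip\noindent\emph{Sufficiency when $p=q+1$.}
We use a standard fact \cite{De}. Consider an integrable Pfaffian system on a polydisc, with logarithmic poles along some coordinate hyperplanes. Its solutions have moderate growth. So a common eigenvector of the local monodromies is a product of complex powers of those coordinates and a holomorphic vector.

We argue by induction on $N$. For $N=1$ we have $G=1$. Let $N\ge2$, assume \eqref{eq:iso2}, and suppose that $G$ has a nonzero kernel on $\Sol$. This kernel is stable under analytic continuation. The entries of the $\Xi_i$ are polynomials in the $u_{jk}$ and $1/\ell(w_j)$, so \eqref{eq:pfaff} has a logarithmic pole along $1/w_1=0$ for generic $w'$. The kernel therefore contains a function $F$ of the form considered in Lemma \ref{lem:limit}.

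By that lemma and the induction hypothesis, $A(z)=0$, and $G'F'$ is a nonzero solution of the separated system in $w'$. It is annihilated by $Z'_{N-1}(z)^\flat$. The solutions with this property thus form a nonzero space that is stable under continuation.

In the coordinates $w_2,\,w_3/w_2,\dots,w_N/w_{N-1}$, the Pfaffian form of the separated system has logarithmic poles near the origin. So this space contains a nonzero power series in these coordinates, multiplied by complex powers of them. Let $(w')^e$ be one of its terms of least order. Extracting the coefficient of $(w')^e$, in the separated form of \eqref{eq:euler} and in the equation given by $Z'_{N-1}(z)^\flat$, we obtain by Lemma \ref{lem:sek}
\[
\Pi\big((\tilde L^{+})'[e]\big)\one=0\qquad\text{and}\qquad\prod_i\big(\zeta'_i(e)-z\big)=0 .
\]
Lemma \ref{lem:exp}, in $N-1$ variables, now gives $z=z_0+\chi(k,l)$ with $\Pi(z_0)=0$ and $k+l=N$. Since $A(z)=0$, this contradicts \eqref{eq:iso2}.

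\smallskip\noindent\emph{Sufficiency in general.}
Let $\mathcal Z\subset\mathcal P$ be the Zariski closed set on which $G$ is not bijective. Locally it is the zero set of one function, the value of $\Delta$ at a fixed point $w$. So it is empty or of pure codimension one. No component lies in $\{A_r=0\}$ or in $\{B_{r-1}=0\}$, because $G$ is bijective for generic parameters of the types $(r-1,r-1)$ and, if $r\geq2$, $(r,r-2)$.

Every point of $\mathcal Z$ is thus a limit of points of $\mathcal Z$ with $p=q+1$. By the previous step, the product
\[
\prod_{i+j\le N}\operatorname{Res}_x\big(A(x+\chi(i,j)),\Pi(x)\big)
\]
vanishes on $\mathcal Z$. Here the resultants are taken with both formal degrees equal to $r$. The leading coefficients $A_r$ and $B_{r-1}$ never vanish together on $\mathcal P$, so a vanishing resultant means a common root. Hence \eqref{eq:iso2} fails on $\mathcal Z$.

This completes the proof of Theorem \ref{thm:main}. Formula \eqref{eq:bilinear} follows from \eqref{eq:factor} and \eqref{eq:inverse}, which completes the proof of Theorem \ref{thm:factor}. \qed

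\appendix
\section{Convergence and analytic continuation}\label{app}

Let $A$ and $B$ be monic with $p\le q+1$, and let $F=\sum F_d$ be a formal solution of \eqref{eq:S}. Put $\mathcal U=\C^N$ if $p\le q$, and $\mathcal U=(\C\setminus[1,\infty))^N$ if $p=q+1$. We show that $F$ defines a holomorphic function on $\mathcal U$.

Let $\Xi=\sum_i\Xi_i/\rho_i$. If $V(w)\ne0$, then \eqref{eq:pfaff} gives
\begin{equation}\label{eq:ray}
\tau\frac{d}{d\tau}Y(\tau w)=\Xi(\tau w)\,Y(\tau w).
\end{equation}
The $u_{ij}$ are homogeneous of degree zero, so $\Xi(\tau w)=\sum_{j\ge0}\tau^j\Xi^{(j)}(w)$ is holomorphic at $\tau=0$. Fix a torus $\{|w_i|=R_i\}$ with distinct radii. On it $\|\Xi^{(j)}\|\le K^{j+1}$ for some constant $K$. The homogeneous components of $Y$ satisfy
\[
(d-\Xi^{(0)})Y_d=\sum_{j=1}^d\Xi^{(j)}Y_{d-j}.
\]
For $d\geq2K$, the matrix on the left has an inverse of norm at most $1/K$. By induction, $\|Y_d\|\le K'(2K)^d$ on the torus for some constant $K'$. By the maximum principle, $F$ converges near the origin.

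The domain $\mathcal U$ is star-shaped. For $w\in\mathcal U$ with $V(w)\ne0$, equation \eqref{eq:ray} has no singularity for $0<\tau\le1$. Solving it extends $F$ holomorphically to $\mathcal U\setminus\{V=0\}$.

Consider the part of $\mathcal U\cap\{w_i=w_j\}$ that lies on no other such hyperplane. It is connected. The negative Laurent coefficients of $F$ in $w_i-w_j$ are holomorphic on it and vanish near the origin, so they vanish identically. The set that remains has codimension at least two, and is therefore removable.

\begin{thebibliography}{99}

\bibitem{BC} Yu.~Berest and O.~Chalykh, \emph{Deformed Calogero--Moser operators and ideals of rational Cherednik algebras}, arXiv:2002.08691.

\bibitem{CS} H.~Chen and S.~Sahi, \emph{Differential equations for Macdonald's hypergeometric series}, arXiv:2510.10875.

\bibitem{De} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

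\bibitem{DL} P.~Desrosiers and D.-Z.~Liu, \emph{Selberg integrals, super hypergeometric functions and applications to $\beta$-ensembles of random matrices}, arXiv:1109.4659.

\bibitem{Du} C.~F.~Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. 311 (1989), 167--183.

\bibitem{Fe} M.~Feigin, \emph{Generalized Calogero--Moser systems from rational Cherednik algebras}, Selecta Math. 18 (2012), 253--281.

\bibitem{FVV} M.~Feigin, M.~Vasilev and M.~Vrabec, \emph{Generalised spin Calogero--Moser systems from Cherednik algebras}, arXiv:2509.14099.

\bibitem{GLS} P.~G\"orlach, C.~Lehn and A.-L.~Sattelberger, \emph{Algebraic analysis of the hypergeometric function ${}_1F_1$ of a matrix argument}, arXiv:2005.06162.

\bibitem{He} G.~J.~Heckman, \emph{An elementary approach to the hypergeometric shift operators of Opdam}, Invent. Math. 103 (1991), 341--350.

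\bibitem{IKO} T.~Ibukiyama, T.~Kuzumaki and H.~Ochiai, \emph{Holonomic systems of Gegenbauer type polynomials of matrix arguments related with Siegel modular forms}, J. Math. Soc. Japan 64 (2012), 273--316.

\bibitem{Ka} J.~Kaneko, \emph{Selberg integrals and hypergeometric functions associated with Jack polynomials}, SIAM J. Math. Anal. 24 (1993), 1086--1110.

\bibitem{KS} F.~Knop and S.~Sahi, \emph{A recursion and a combinatorial formula for Jack polynomials}, Invent. Math. 128 (1997), 9--22.

\bibitem{Liu} F.~Liu, \emph{Differential equations for Macdonald's hypergeometric series via Dunkl operators of type A}, arXiv:2611.29289.

\bibitem{MM} R.~Mickler and A.~Moll, \emph{Spectral theory of the Nazarov--Sklyanin Lax operator}, SIGMA 19 (2023), 063.

\bibitem{Mu} R.~J.~Muirhead, \emph{Systems of partial differential equations for hypergeometric functions of matrix argument}, Ann. Math. Statist. 41 (1970), 991--1001.

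\bibitem{NS} M.~Nazarov and E.~Sklyanin, \emph{Integrable hierarchy of the quantum Benjamin--Ono equation}, SIGMA 9 (2013), 078.

\bibitem{Op1} E.~M.~Opdam, \emph{Some applications of hypergeometric shift operators}, Invent. Math. 98 (1989), 1--18.

\bibitem{Op2} E.~M.~Opdam, \emph{Harmonic analysis for certain representations of graded Hecke algebras}, Acta Math. 175 (1995), 75--121.

\bibitem{SV1} A.~N.~Sergeev and A.~P.~Veselov, \emph{Generalised discriminants, deformed Calogero--Moser--Sutherland operators and super-Jack polynomials}, Adv. Math. 192 (2005), 341--375.

\bibitem{SV2} A.~N.~Sergeev and A.~P.~Veselov, \emph{Dunkl operators at infinity and Calogero--Moser systems}, arXiv:1311.0853.

\bibitem{St} R.~P.~Stanley, \emph{Some combinatorial properties of Jack symmetric functions}, Adv. Math. 77 (1989), 76--115.

\bibitem{Yan} Z.~Yan, \emph{A class of generalized hypergeometric functions in several variables}, Canad. J. Math. 44 (1992), 1317--1338.

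\end{thebibliography}

\end{document}
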